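\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{assumpt}{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\muin}{\mu_{\mathrm{in}}}
\newcommand{\tent}{t_{\mathrm{ent}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\p}(1)}
\newcommand{\pconv}{\xrightarrow{\ \p\ }}

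\begin{document}

\title[Mixing on Chung--Lu digraphs without moment assumptions]{Mixing of simple random walks on Chung--Lu digraphs without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simple random walk on inhomogeneous random digraphs with independent edges and expected out-degrees at least $(1+\eta)\log n$. For the Chung--Lu digraph, Bianchi and Passuello proved cutoff at the entropic time when the out-weights are bounded and the in-weights have a bounded moment of order larger than two. We need neither a moment assumption nor the rank-one structure. We show that, up to an arbitrarily slowly diverging shift of time, the distance to equilibrium is the tail of a first passage time of an auxiliary Markov chain. For subpolynomial out-degrees, this gives a necessary and sufficient condition for cutoff at the entropic time. Under a logarithmic moment condition we also compute the distance up to $o(1)$, from every starting point. The resulting compound Poisson formula contains the known Gaussian profile and covers the degenerate cases, including the Erd\H{o}s--R\'enyi digraph.
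\end{abstract}

\maketitle

\section{Introduction}

Random walks are a basic probe of the geometry of large networks, and a first question about them is how long they take to reach equilibrium. On many random graphs the convergence is abrupt, a behaviour known as \emph{cutoff}; see \cite{LP} for background. Lubetzky and Sly \cite{LS} proved it for random regular graphs, and Ben-Hamou and Salez \cite{BS} for non-backtracking walks on the configuration model. The undirected theory has recently reached preferential attachment graphs \cite{SY}.

On a directed graph the walk is not reversible and its invariant measure has no explicit form. Cooper and Frieze \cite{CF} determined this measure asymptotically for the Erd\H{o}s--R\'enyi digraph. Bordenave, Caputo and Salez \cite{BCS18,BCS19} proved cutoff at the \emph{entropic time} for the directed configuration model with bounded degrees and for sparse chains with exchangeable row entries. Cai, Caputo, Perarnau and Quattropani \cite{CCPQ} allowed in-degrees with a bounded moment of order larger than two, and Dubail \cite{Du} treated non-reversible mixtures of permuted chains.

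The work closest to ours is that of Bianchi and Passuello \cite{BP}. They proved cutoff for the Chung--Lu digraph with logarithmic degrees, under the analogue of the moment condition of \cite{CCPQ}. They also obtained a Gaussian profile, under a non-degeneracy condition which excludes the Erd\H{o}s--R\'enyi case. With Quattropani, they later analysed weakly coupled Erd\H{o}s--R\'enyi communities \cite{BPQ}.

In this paper we remove the moment condition and describe what happens when the entropic picture breaks down. A walk that hits a vertex of large in-degree can forget its starting point long before the entropic time. This effect is captured by a first passage time (Theorem~\ref{thm:passage}), from which we deduce exactly when entropic cutoff occurs (Theorem~\ref{thm:cutoff}). We then determine the profile with no non-degeneracy condition (Theorem~\ref{thm:profile}). In particular, both main theorems of \cite{BP} remain true when the moment of order larger than two is replaced by an $L\log L$ bound (Corollary~\ref{cor:CL}). Our method uses the growth of the degrees and does not apply when they are bounded.

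\subsection{Graph setting}

Let $G$ be the digraph on $[n]=\{1,\dots,n\}$ whose adjacency matrix $(A_{xy})$ has independent Bernoulli entries with parameters $p_{xy}$, where $p_{xx}=0$. Its law and expectation are $\p$ and $\E$. We set
\[
D_x:=\sum_yA_{xy},\qquad d_x:=\E D_x,\qquad d:=\min_xd_x,\qquad \bar d:=\max_xd_x .
\]
The main example is the Chung--Lu digraph. In the normalization of \cite{BP}, it is given by positive weights with $\sum_xw_x^+=\sum_xw_x^-=\w$, and by
\begin{equation}\label{CL}
p_{xy}=w_x^+w_y^-\frac{\log n}{n}\wedge1=a_x\muin(y)\wedge 1,\qquad
a_x:=w_x^+\w\frac{\log n}{n},\qquad \muin(y):=\frac{w_y^-}{\w},
\end{equation}
for $x\ne y$. The hypotheses of \cite{BP} are
\begin{equation}\label{BP1}
1<M_0\le w_x^+\le M_1\quad\text{for all }x,
\end{equation}
with constants $M_0,M_1$, together with $\sum_y(w_y^-)^{2+\delta}=O(n)$ for some $\delta>0$.

All limits are taken as $n\to\infty$, and inequalities are claimed for large $n$. The symbol $\op$ denotes a random variable that tends to $0$ in probability and does not depend on the starting point or on the time. Non-integer times are rounded down.

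\subsection{Simple random walk and mean chain}

We use the three matrices
\[
P(x,y):=\frac{A_{xy}}{D_x},\qquad W(x,y):=\frac{A_{xy}}{d_x},\qquad Q(x,y):=\E W(x,y)=\frac{p_{xy}}{d_x},
\]
with $P(x,\cdot):=\delta_x$ if $D_x=0$. Thus $P$ is the kernel of the simple random walk. The kernel $Q$ is deterministic, and we call it the \emph{mean chain}. We write $\bP_\nu$ and $\bQ_\nu$ for the laws of the canonical process $(X_k)_{k\ge0}$ under these two kernels, with initial law $\nu$. When $P$ has a unique invariant law $\pi$, we put
\[
\cD_x(t):=\|P^t(x,\cdot)-\pi\|_{\TV}.
\]

A \emph{path} of length $r$ is any sequence $\gamma=(\gamma_0,\dots,\gamma_r)$ of vertices. It is a \emph{trail} if its oriented edges are distinct, and \emph{self-avoiding} if its vertices are distinct. For a matrix $K$ we write $K(\gamma):=\prod_{i<r}K(\gamma_i,\gamma_{i+1})$. The \emph{mass} of $\gamma$ is $\m(\gamma):=\prod_{i<r}d_{\gamma_i}^{-1}$. Hence $W(\gamma)=\m(\gamma)\one_{\{\gamma\subset G\}}$, and $\E W(\gamma)=Q(\gamma)$ for every trail.

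\subsection{Assumptions and main results}\label{sec:results}

\begin{assumpt}
Throughout the paper there are constants $\eta>0$ and $M\in\mathbb N$ such that:
\begin{enumerate}
\item[(A1)] $d\ge(1+\eta)\log n$;
\item[(A2)] $Q$ has a positive invariant law $\mu$, with $Q(x,y)\le M\mu(y)$ and $\|Q^M(x,\cdot)-\mu\|_{\TV}\le\frac14$ for all $x,y$.
\end{enumerate}
\end{assumpt}

Since $Q(x,y)\le1/d$, for all $k\ge1$ and all $x,y$ we have
\begin{equation}\label{basic}
Q^k(x,y)\le M\mu(y)\wedge\frac1d,\qquad \mu(y)\le\frac1d,\qquad \|Q^k(x,\cdot)-\mu\|_{\TV}\le2^{-\lfloor k/M\rfloor},
\end{equation}
the last bound being the usual submultiplicativity \cite[Chapter 4]{LP}.

\begin{remark}[Models covered]\label{rem:models}
Suppose that (A1) holds and that $K_0^{-1}\le p_{xy}/(\alpha_x\beta_y)\le K_0$ for $x\neq y$, where $K_0$ is a constant, $\alpha_x>0$, and $\beta$ is a positive probability vector. Then (A2) holds and $\mu(y)\asymp\beta_y$. Indeed, for $y\ne x$,
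\[
K_0^{-2}\beta_y\le Q(x,y)\le K_0^2\beta_y/(1-\beta_x).
\]
The left inequality gives $\max\beta\le K_0^2/d$. So $Q(x,y)\asymp\beta_y$ off the diagonal, and any two rows of $Q$ overlap by a constant amount.

Given (A1), this covers the Chung--Lu digraph with $\max w^+/\min w^+$ bounded and \emph{arbitrary} in-weights: take $\beta_y$ proportional to $1\wedge(\muin(y)\min_xa_x)$. It covers \emph{arbitrary} in- and out-weights when the truncation in \eqref{CL} is inactive. It also covers these models after multiplying each $p_{xy}$ by a factor bounded away from $0$ and $\infty$, as in degree-corrected block models.
\end{remark}

Our main object is the first passage time
\begin{equation}\label{tau}
\tau:=\min\{k\ge0: R_k\ge1\},\qquad R_k:=\mu(X_k)\,\Pi_k,\qquad \Pi_k:=\prod_{i<k}d_{X_i}.
\end{equation}
It is the first time at which the mass of the trajectory is at most the $\mu$-weight of its endpoint. Its law under $\bQ_\mu$ does not involve the random graph.

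\begin{theorem}[First passage formula]\label{thm:passage}
With high probability $P$ has a unique invariant law. Let $\ell=\ell_n$ be any sequence of integers tending to infinity, and let $\Lambda:=\log\bar d/\log d$. Then, simultaneously for all $t\ge1$,
\begin{align}
\max_x\cD_x(t)&\le\bQ_\mu(\tau>t-\ell)+\op,\label{up}\\
\max_x\cD_x(t)&\ge\bQ_\mu(\tau>t+\ell)-\op,\label{low1}\\
\min_x\cD_x(t)&\ge\bQ_\mu(\tau>t+\ell\Lambda)-\op.\label{low2}
\end{align}
\end{theorem}

In particular, there is worst-case cutoff at a time $t_n\to\infty$ if and only if $\tau/t_n\to1$ in $\bQ_\mu$-probability. We now specialize to the entropic time
\[
\tent:=\frac{\log n}{H},\qquad H:=\sum_x\mu(x)\log d_x .
\]

\begin{theorem}[Cutoff]\label{thm:cutoff}
Suppose that $\bar d=n^{o(1)}$. Then $\max_x\cD_x((1+\beta)\tent)\pconv0$ for every $\beta>0$. Moreover,
\begin{equation}\label{cutlow}
\min_x\cD_x((1-\beta)\tent)\pconv1\qquad\text{for every }\beta\in(0,1)
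\end{equation}
if and only if
\begin{equation}\label{hub}
\tent\cdot\mu\big(\{y: n\mu(y)\ge n^{\eps}\}\big)\longrightarrow0\qquad\text{for every }\eps\in(0,1).
\end{equation}
The equivalence remains true with $\max_x$ in place of $\min_x$.
\end{theorem}

This includes Erd\H{o}s--R\'enyi digraphs of any subpolynomial degree allowed by (A1), for which cutoff was anticipated in \cite[Section 2.4]{BPQ}.

Theorem~\ref{thm:passage} does not resolve single time steps. For that we compare the paths of $G$ with a Poisson process. Fix $t\ge2$ and a vertex $x$ with $D_x\ge1$. For each path $\gamma$ of length $t-1$ starting at an out-neighbour of $x$, let $N_\gamma$ be an independent Poisson variable with mean $\prod_ip_{\gamma_i\gamma_{i+1}}$. Writing $\mathsf E$ for the expectation over these variables, set
\begin{equation}\label{Phi}
Z_{x,t}(y):=\frac1{D_x}\sum_{\gamma\text{ ending at }y}\m(\gamma)N_\gamma,\qquad
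\Phi_x(t):=\sum_y\mathsf E\big[(\mu(y)-Z_{x,t}(y))^+\big].
\end{equation}
The quantity $\Phi_x(t)$ depends on $G$ only through the out-neighbours of $x$.

\begin{theorem}[Cutoff profile]\label{thm:profile}
Suppose that
\begin{equation}\label{flat}
\kappa:=\sum_y\mu(y)\log^+(n\mu(y))=o(\log d)\qquad\text{and}\qquad\sum_y\mu(y)\max_zp_{zy}\longrightarrow0 .
\end{equation}
Then $\|\pi-\mu\|_{\TV}\pconv0$ and, for every deterministic sequence of integers $t=t_n\ge2$,
\[
\max_x|\cD_x(t)-\Phi_x(t)|\pconv0 .
\]
\end{theorem}

We make these results explicit in two cases. For $\xi>0$ and $N$ Poisson with mean $\xi$, a telescoping sum gives
\[
\Psi(\xi):=\mathsf E\big[(1-N/\xi)^+\big]=e^{-\xi}\,\frac{\xi^{\lfloor\xi\rfloor}}{\lfloor\xi\rfloor!}.
\]

\begin{cor}[Erd\H{o}s--R\'enyi digraph]\label{cor:ER}
Let $p_{xy}=d/(n-1)$ for $x\ne y$, with $(1+\eta)\log n\le d=o(n)$. For every sequence of integers $t\ge2$,
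\[
\max_x\big|\cD_x(t)-\Psi(D_xd^{\,t-1}/n)\big|\pconv0 .
\]
\end{cor}

\begin{cor}[Chung--Lu digraph]\label{cor:CL}
Consider \eqref{CL} under \eqref{BP1}. Put $L_n:=\frac1n\sum_yw_y^-\log^+w_y^-$, and let $H_0$ and $\sigma^2$ be the mean and variance of $\log a_x$ under $\muin$.
\begin{enumerate}
\item[(i)] If $L_n=o(\log\log n)$, then \textup{(A1)}, \textup{(A2)}, \eqref{hub} and \eqref{flat} hold. In particular there is cutoff at $\tent\sim\log n/\log\log n$, uniformly in the starting point. This cutoff can fail if $L_n=O(\log\log n)$.
\item[(ii)] If $L_n=O(1)$ and $\sigma^2\tent\to\infty$, then for every sequence of integers $t\ge2$,
\[
\max_x\Big|\cD_x(t)-\frac1{\sqrt{2\pi}}\int_{(H_0t-\log n)/(\sigma\sqrt{\tent})}^\infty e^{-u^2/2}\,du\Big|\pconv0 .
\]
\item[(iii)] If $L_n=O(1)$ and $\sigma^2\tent\to0$, then for every sequence of integers $t\ge2$,
\[
\max_x\Big|\cD_x(t)-\sum_y\muin(y)\,\Psi\big(D_xe^{(t-1)H_0}\muin(y)\big)\Big|\pconv0 .
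\]
\end{enumerate}
\end{cor}

\begin{remark}
In \cite{BP} the entropy and variance are defined through $\log(D_x\vee1)$. This variable has mean $\log d_x+O(1/\log n)$ and variance $O(1/\log n)$, so the difference does not affect (ii) or (iii). The non-degeneracy condition of \cite{BP} forces $\sigma^2\tent$ to grow at least like a power of $\log n$, whereas (ii) only asks that it diverge. The remaining regime $\sigma^2\tent\asymp1$ is described by \eqref{Phi}. That the transition takes at most two steps in Corollary~\ref{cor:ER} has a counterpart in \cite{LS}, for non-backtracking walks on regular graphs of diverging degree.
\end{remark}

\begin{remark}[A model with no cutoff]\label{rem:zipf}
Take $w_x^+\equiv M_0>1$ and Zipf in-weights $w_y^-\propto1/y$. We check in Subsection~\ref{sec:cor} that
\[
\max_x\big|\cD_x(u\sqrt{\tent})-e^{-u^2/2}\big|\pconv0\qquad\text{for every }u>0 .
\]
The walk then mixes gradually, on the much shorter scale $\sqrt{\tent}$.
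\end{remark}

\section{Proof outline and main ingredients}

\subsection{General strategy}

From \cite{BCS18,BCS19,BP} we take two ideas: mixing is governed by the mass of the trajectory, and $\pi$ should be approximated by running the walk from $\mu$. We replace their tree constructions, because short cycles are abundant once hubs are allowed. Define
\begin{equation}\label{T}
T_0:=\Big\lceil\frac{2\log n}{\log d}\Big\rceil,\qquad T:=\big\lceil\sqrt{T_0d}\,\big\rceil,\qquad\text{so that}\quad T_0\ll T\ll d
\end{equation}
by (A1). Every transition probability is $O(1/d)$. Hence the walk is unlikely to enter any prescribed vertex by time $T$, however large its in-degree. A single row of the adjacency matrix is therefore almost independent of what the walk does from the other vertices. This \emph{leave-one-out} observation passes from typical to arbitrary starting points.

For the upper bound we show that the quenched law of $(\tau,X_\tau)$ has a controlled second moment. A few preliminary steps then average out its dependence on the starting point. Thus $\tau$ acts as an approximate forgetting rule, in the spirit of Lov\'asz and Winkler \cite{LW}. For the lower bound we show that the vertices reached well before $\tau$ carry little stationary mass. Both estimates come from conditioning on the presence of one path, a standard size-biasing device (see, e.g., \cite{LPP}). For the profile we leave out a block of columns instead of a row, which makes the last step independent of the earlier ones.

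\subsection{The first passage time}

For $\theta\in(0,1]$ let $\tau_\theta:=\min\{k\ge0:R_k\ge\theta\}$. A superscript $(j)$, as in $\tau^{(j)}$, means that the time is computed along the shifted trajectory $(X_{j+k})_{k\ge0}$. We write $R_i(\gamma)$ for the value of $R_i$ along a path $\gamma$.

\begin{lemma}\label{lem:tau}
Under $\bQ_\mu$ the following hold.
\begin{enumerate}
\item[(a)] The probability that $\tau>T_0$ is at most $1/n$.
\item[(b)] The path $(X_0,\dots,X_{\tau\wedge T_0})$ is self-avoiding with probability at least $1-3MT_0/d$.
\item[(c)] The mean of $\sum_{i<\tau}R_i$ is at most $3M$.
\item[(d)] If $b,j\ge0$ are integers and $d^j\theta\ge1$, then $b+\tau^{(b)}-\tau_\theta$ is non-negative and has mean at most $b+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $R_{T_0}\ge n^2\mu(X_{T_0})$, and $\{y:\mu(y)<n^{-2}\}$ has $\mu$-measure at most $1/n$.

(b) The event $\{i<\tau\}$ depends on $X_0,\dots,X_i$, and on it $\mu(X_i)\le d^{-(i\vee1)}$. By \eqref{basic}, $\bQ_\mu(i<\tau,\,X_k=X_i)\le Md^{-(i\vee1)}$ for $k>i$. Now sum over $i<k\le T_0$.

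(c) The term $i=0$ contributes at most $1$. For $i\ge1$, the variable $\Pi_i$ depends on $X_0,\dots,X_{i-1}$, and the conditional law of $X_i$ is at most $M\mu$. So the other terms contribute at most the mean of
\[
M\sum_y\mu(y)\sum_{i\ge1}\mu(y)\Pi_i\one_{\{\mu(y)\Pi_i<1\}} .
\]
The inner sum is at most $2$, because $\Pi_{i+1}\ge2\Pi_i$.

(d) By definition, $\tau_\theta\le\tau\le b+\tau^{(b)}$ and $\tau\le j+\tau_\theta^{(j)}$. All these times are bounded, as $\mu$ is positive. By stationarity, $\tau^{(b)}$ has the same mean as $\tau$, which is at most $j$ plus the mean of $\tau_\theta$.
\end{proof}

\section{Tools}

From now on $C$ denotes a constant, independent of $n$, which may change from line to line.

\subsection{Properties of the random graph}

We use the following form of the Chernoff bound. If $\xi_i\in[0,1]$ are adapted to a filtration $(\mathcal F_i)$ and $v\ge u>0$, then
\begin{equation}\label{chernoff}
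\p\Big(\sum_i\xi_i\ge v,\ \sum_i\E[\xi_i\mid\mathcal F_{i-1}]\le u\Big)\le\Big(\frac{eu}v\Big)^v .
\end{equation}
It follows from the supermartingale $\exp\big(s\sum_{i\le k}\xi_i-(e^s-1)\sum_{i\le k}\E[\xi_i\mid\mathcal F_{i-1}]\big)$ with $e^s=v/u$.

Fix $c\in(0,1)$ such that $(1+\eta)(1-c+c\log c)>1$. We have $\p(D_x\le cd_x)\le e^{-d_x(1-c+c\log c)}$ by the lower Chernoff bound, and $\p(D_x\ge8d_x)\le e^{-8d_x}$ by \eqref{chernoff}. Hence
\[
\cE:=\{cd_x\le D_x\le8d_x\text{ for all }x\}
\]
holds with high probability. On $\cE$ all entries of $P$ are at most $1/(cd)$, so that
\begin{equation}\label{hit}
\bP_z(X_k=x\text{ for some }1\le k\le T+1)\le CT/d=o(1)\qquad\text{for all }x,z .
\end{equation}

\begin{lemma}\label{lem:unif}
For each $x$, let $f^x:[n]\to[0,C]$ be a function determined by the rows of $A$ other than row $x$. If $\max_x\mu(f^x)\pconv0$, then $\max_x\sum_zP(x,z)f^x(z)\pconv0$.
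\end{lemma}

\begin{proof}
We may assume $f^x\le1$. Given $\eps>0$, choose $\eps'>0$ with
\begin{equation}\label{epsprime}
\big(eM\eps'/(c\eps)\big)^{c\eps}\le e^{-2}.
\end{equation}
Condition on the rows other than $x$. If $\mu(f^x)\le\eps'$, then $\sum_zA_{xz}f^x(z)$ has conditional mean at most $M\eps'd_x$. By \eqref{chernoff}, it exceeds $c\eps d_x$ with probability at most $e^{-2d_x}\le n^{-2}$. A union bound over $x$ and the event $\cE$ complete the proof.
\end{proof}

\subsection{Annealed estimates on paths}

For a probability vector $\nu$, let $\nu W^{[k]}(y)$ be the sum of $\nu(\gamma_0)W(\gamma)$ over the trails $\gamma$ of length $k$ that end at $y$.

\begin{lemma}\label{lem:plant}
Let $\gamma$ be a self-avoiding path of length $r$ with $Q(\gamma)>0$, and let $k\le T$. Then
\[
\E\big[\nu W^{[k]}(\gamma_r)\,\big|\,\gamma\subset G\big]\le\one_{\{k\le r\}}\,\nu(\gamma_{r-k})\,\m(\gamma_{r-k},\dots,\gamma_r)+eM\,\m(\gamma)\sum_{i=0}^rR_i(\gamma).
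\]
\end{lemma}

\begin{proof}
Let $K_\gamma(u,v):=1/d_u$ if $(u,v)$ is an edge of $\gamma$, and $K_\gamma(u,v):=0$ otherwise. Given $\gamma\subset G$, the entries of $W$ are independent, with means at most those of $Q+K_\gamma$. A trail uses each entry at most once, so the left side is at most $\nu(Q+K_\gamma)^k(\gamma_r)$. Splitting at the last factor $Q$,
\[
(Q+K_\gamma)^k=K_\gamma^k+\sum_{j=0}^{k-1}(Q+K_\gamma)^{k-1-j}\,Q\,K_\gamma^j .
\]
The row sums of $Q+K_\gamma$ are at most $1+1/d$, and $T\le d$. Therefore $\nu(Q+K_\gamma)^{k-1-j}Q\le eM\mu$. Next, $K_\gamma^j(v,\gamma_r)$ vanishes unless $j\le r$ and $v=\gamma_{r-j}$, in which case it equals $\m(\gamma_{r-j},\dots,\gamma_r)$. Finally, $\mu(\gamma_i)\m(\gamma_i,\dots,\gamma_r)=\m(\gamma)R_i(\gamma)$.
\end{proof}

Let $\zeta\le T$ be a stopping time of the canonical process, not depending on $G$. We denote by $\Gamma_z^\zeta$ the set of possible stopped paths $(X_0,\dots,X_\zeta)$ with $X_0=z$.

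\begin{lemma}\label{lem:PW}
For every deterministic set of trails $\Gamma\subset\Gamma_z^\zeta$,
\[
\E\sum_{\gamma\in\Gamma_z^\zeta}\big|P(\gamma)-W(\gamma)\one_\Gamma(\gamma)\big|\le\bQ_z(\Gamma_z^\zeta\setminus\Gamma)+C\sqrt{T/d}.
\]
Moreover, under $\bQ_z$ the path $(X_0,\dots,X_T)$ is a trail with probability at least $1-T^2/d^2$.
\end{lemma}

\begin{proof}
The left side equals $1+\bQ_z(\Gamma)-2\sum_{\gamma\in\Gamma}\E[P(\gamma)\wedge W(\gamma)]$. Fix $\gamma\in\Gamma$ with $Q(\gamma)>0$, and let $n_v$ be the number of its edges leaving $v$. Put
\[
U:=\sum_vn_v\Big(\frac{D_v}{d_v}-1\Big),\qquad s(\gamma):=\sum_v\frac{n_v^2}{d_v}.
\]
If $\gamma\subset G$, then $P(\gamma)/W(\gamma)=\prod_v(d_v/D_v)^{n_v}\ge e^{-U}\ge1-U^+$. Conditionally on $\gamma\subset G$, both the mean and the variance of $U$ lie in $[0,s(\gamma)]$. Thus
\[
\E[P(\gamma)\wedge W(\gamma)]\ge Q(\gamma)\big(1-s(\gamma)-\sqrt{s(\gamma)}\big).
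\]
By \eqref{basic}, the $\bQ_z$-mean of $\sum_vn_v^2$ is at most $T+T^2/d\le2T$. So the mean of $s$ is at most $2T/d$, and the first claim follows.

For the second claim, consecutive edges are distinct because there are no loops. For $k\ge i+2$, the event $(X_k,X_{k+1})=(X_i,X_{i+1})$ has probability at most $d^{-2}$.
\end{proof}

\section{Typical behaviour of random walk trajectories}

We now transfer information from the mean chain to the quenched walk. We begin with rare events and with a law of large numbers.

\begin{prop}\label{prop:rare}
Let $\mathcal B$ be a deterministic set of paths of length $T$ with $\bQ_\mu(\mathcal B)\to0$. Then
\[
\bP_\mu(\mathcal B)\pconv0\qquad\text{and}\qquad\max_x\bP_x\big((X_1,\dots,X_{T+1})\in\mathcal B\big)\pconv0 .
\]
\end{prop}

\begin{proof}
For the first limit, apply Lemma~\ref{lem:PW} with $\zeta=T$ and with $\Gamma$ the set of trails outside $\mathcal B$. For the second, let $f^x(z)$ be the $\bP_z$-probability of the paths in $\mathcal B$ that avoid $x$. It does not involve row $x$, and $\mu(f^x)\le\bP_\mu(\mathcal B)$. We conclude by Lemma~\ref{lem:unif} and \eqref{hit}.
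\end{proof}

\begin{prop}[Quenched law of large numbers]\label{prop:LLN}
Let $\Gamma\subset\Gamma_z^\zeta$ be a set of self-avoiding paths, and let $f:\Gamma\to[0,1]$ and $h:\Gamma\to\mathbb R$, all three deterministic. Then
\[
\E\sup_{u\in\mathbb R}\Big|\sum_{\gamma\in\Gamma:\,h(\gamma)\le u}f(\gamma)\big(W(\gamma)-Q(\gamma)\big)\Big|\le C(T/d)^{1/4}.
\]
\end{prop}

\begin{proof}
With $K_\gamma$ as in the proof of Lemma~\ref{lem:plant}, for $\gamma,\gamma'\in\Gamma$ we have
\[
\operatorname{Cov}\big(W(\gamma),W(\gamma')\big)\le Q(\gamma)\big((Q+K_\gamma)(\gamma')-Q(\gamma')\big).
\]
The bracket is non-negative for every path $\gamma'$. Normalizing the rows of $Q+K_\gamma$ shows that its sum over $\gamma'\in\Gamma_z^\zeta$ is at most $(1+1/d)^T-1\le2T/d$. Hence $\sum_{\gamma\in\Gamma'}f(\gamma)W(\gamma)$ has variance at most $2T/d$, for any deterministic $\Gamma'\subset\Gamma$.

Take $k=\lceil(d/T)^{1/4}\rceil$. Choose at most $k$ points $u_i$ such that, under the measure $f(\gamma)Q(\gamma)$, the paths with $h$ in any one of the complementary open intervals have mass at most $1/k$. By monotonicity, the supremum is at most $1/k$ plus the largest deviation on the sets $\{h<u_i\}$, $\{h\le u_i\}$ and $\Gamma$. Its mean is thus at most $1/k+(2k+1)\sqrt{2T/d}$.
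\end{proof}

The next result is the core of the upper bound. For $0\le s\le T_0$ and $y\in[n]$, put
\[
F(z;s,y):=\bP_z(\tau=s,\ X_s=y).
\]
We view $F$ as a matrix with rows $F(z)$ and with columns indexed by $(s,y)$.

\begin{prop}[Loss of memory]\label{prop:forget}
For every fixed integer $b\ge1$,
\begin{equation}\label{forget}
\Delta_b:=\max_x\|P^{b+1}F(x)-\mu F\|_1\le2^{1-\lfloor b/M\rfloor}+\op .
\end{equation}
Moreover,
\begin{equation}\label{taulaw}
\sup_t\big|\bP_\mu(\tau\le t\wedge T_0)-\bQ_\mu(\tau\le t)\big|\pconv0 .
\end{equation}
\end{prop}

\begin{proof}
Take $\zeta=\tau\wedge T_0$ and let $\Gamma$ consist of the self-avoiding stopped paths. Then \eqref{taulaw} follows from Lemma~\ref{lem:tau}(a),(b), Lemma~\ref{lem:PW} and Proposition~\ref{prop:LLN}, with $f=\one_{\{\tau\le T_0\}}$ and $h$ the length. We prove \eqref{forget} in three steps.

\smallskip
\emph{Step 1: a second moment bound.}
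Let $\hat F(v;s,y)$ be the sum of $W(\gamma)$ over the self-avoiding paths of length $s$ from $v$ to $y$ along which $\tau=s$. Such a path has $\m(\gamma)R_s(\gamma)=\mu(y)$ and $R_s(\gamma)\ge1$. Lemma~\ref{lem:plant}, with $\nu=\delta_v$ and $k=s$, gives
\[
\E[\hat F(v;s,y)\mid\gamma\subset G]\le C\mu(y)\Big(1+\sum_{i<s}R_i(\gamma)\Big).
\]
Multiplying by $\mu(v)Q(\gamma)$ and summing over $v$ and $\gamma$, we get $\sum_v\mu(v)\E[\hat F(v;s,y)^2]\le C\mu(y)q(s,y)$. Here $q(s,y)$ is the $\bQ_\mu$-mean of $(1+\sum_{i<\tau}R_i)\one_{\{\tau=s,X_s=y\}}$. Lemma~\ref{lem:tau}(c) gives $\sum_{s,y}q(s,y)\le C$. By Cauchy--Schwarz,
\begin{equation}\label{L2}
\sum_{s,y}\Big(\sum_v\mu(v)\,\E[\hat F(v;s,y)^2]\Big)^{1/2}\le C\sqrt{T_0}.
\end{equation}

\emph{Step 2: one step of $P$ acts like one step of $Q$.}
Fix $j\ge0$ and put $f_j(z):=\|(P-Q)Q^jF(z)\|_1\le2$. We claim that $\max_z\E[f_j(z)\one_\cE]\to0$.

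Define $F^z$ and $\hat F^z$ like $F$ and $\hat F$, keeping only the paths that avoid $z$. They do not involve row $z$. On $\cE$, by \eqref{hit} and \eqref{basic},
\begin{equation}\label{loo}
\|Q^j(F-F^z)(u)\|_1\le\one_{\{u=z\}}+CT/d\qquad\text{for all }u,z .
\end{equation}
We bound the $\ell^1$ norm of row $z$ of each term in
\begin{align*}
(P-Q)Q^jF={}&(P-W)Q^jF+(W-Q)Q^j(F-F^z)\\
&+(W-Q)Q^j(F^z-\hat F^z)+(W-Q)Q^j\hat F^z .
\end{align*}
The first norm is at most $|1-D_z/d_z|$, whose mean is at most $d^{-1/2}$. The second is at most $CT/d$ on $\cE$, by \eqref{loo}. By independence from row $z$, the third has mean at most
\[
2\sum_vQ^{j+1}(z,v)\,\E\|F^z(v)-\hat F^z(v)\|_1\le2M\sum_v\mu(v)\,\E\|F^z(v)-\hat F^z(v)\|_1 .
\]
This is at most $C\sqrt{T/d}$, by Lemmas~\ref{lem:PW} and~\ref{lem:tau}(b).

In the fourth term, condition on the rows other than $z$. The coordinate $(s,y)$ is then centred, with variance at most
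\[
\sum_u\frac{p_{zu}}{d_z^2}\big(Q^j\hat F^z(u;s,y)\big)^2\le\frac Md\sum_v\mu(v)\hat F^z(v;s,y)^2 ,
\]
where we used Jensen's inequality and $\mu Q^j=\mu$. Since $\hat F^z\le\hat F$, \eqref{L2} bounds the mean of the fourth norm by $C\sqrt{T_0/d}$. The claim follows.

\smallskip
\emph{Step 3: all starting points.}
Put $f_j^x(z):=\|(P-Q)Q^jF^x(z)\|_1$ for $z\ne x$, and $f_j^x(x):=0$. This function does not involve row $x$. On $\cE$, \eqref{loo} gives $|f_j^x(z)-f_j(z)|\le CT/d$ for $z\ne x$. Step 2 and Lemma~\ref{lem:unif} therefore yield $\max_xPf_j(x)\pconv0$. Now
\[
P^{b+1}F-PQ^bF=\sum_{j=0}^{b-1}P^{b-j}(P-Q)Q^jF ,
\]
and each row of the right side has norm at most $\sum_{j<b}\max_xPf_j(x)$. Finally, $\|PQ^bF(x)-\mu F\|_1\le2^{1-\lfloor b/M\rfloor}$ by \eqref{basic}.
\end{proof}

\section{Proofs}

\subsection{Proof of the upper bound (Eq.~\eqref{up} of Theorem~\ref{thm:passage})}

For $t\ge0$, consider the measure
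\[
\nu_t:=\sum_{s\le t\wedge T_0}\sum_y\mu F(s,y)\,P^{t-s}(y,\cdot),
\]
whose total mass is $\bP_\mu(\tau\le t\wedge T_0)$. By the strong Markov property, $P^{t+b+1}(x,\cdot)$ dominates the same expression with $P^{b+1}F(x)$ in place of $\mu F$. Hence
\[
\sum_v\big(\nu_t(v)-P^{t+b+1}(x,v)\big)^+\le\Delta_b\qquad\text{for all }x,t .
\]
Any two rows of $P^{t+b+1}$ thus have a common part of mass at least $\bP_\mu(\tau\le t\wedge T_0)-2\Delta_b$. By Proposition~\ref{prop:forget},
\[
\max_{x,x'}\|P^{t+b+1}(x,\cdot)-P^{t+b+1}(x',\cdot)\|_{\TV}\le\bQ_\mu(\tau>t)+2^{2-\lfloor b/M\rfloor}+\op .
\]
For $t=T_0$ and $b$ large, the right side is less than $1$ with high probability, so $\pi$ is unique. The left side bounds $\max_x\cD_x(t+b+1)$. As $\cD_x$ is non-increasing and $\ell\ge b+1$ eventually, \eqref{up} follows for $t\ge\ell$ by letting $b\to\infty$ after $n$. For $t<\ell$ it is trivial. \qed

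\subsection{Proof of the lower bounds (Eqs.~\eqref{low1} and \eqref{low2} of Theorem~\ref{thm:passage})}

\begin{prop}\label{prop:low}
Simultaneously for all $x$ and all $t\ge1$,
\begin{align}
\max_z\cD_z(t)&\ge\bP_\mu(\tau_\theta>t)-\op&&\text{for }\theta=d^{-2},\label{pl1}\\
\cD_x(t)&\ge\bP_x(\tau^{(1)}_\theta\ge t)-\op&&\text{for }\theta=\bar d^{\,-3}.\label{pl2}
\end{align}
\end{prop}

\begin{proof}
Let $\hat\pi:=\mu W^{[T]}$, and let $\hat\pi^x\le\hat\pi$ be the contribution of the trails that avoid $x$. By \eqref{up} with $\ell=T-T_0$ and Lemma~\ref{lem:tau}(a), we have $\|\mu P^T-\pi\|_1\pconv0$. Lemma~\ref{lem:PW}, \eqref{hit} and $\mu(x)\le 1/d$ then give
\[
\|\hat\pi-\pi\|_1+\max_x\|\hat\pi^x-\pi\|_1\pconv0 .
\]

Call a path \emph{heavy} if it is self-avoiding, has length $r\le T_0$, and satisfies $R_i<\theta$ for all $i\le r$. Let $U(z)$ be the set of endpoints of the heavy paths of $G$ starting at $z$. Let $U^x(z)\subset U(z)$ be the corresponding set for heavy paths that avoid $x$. A heavy path $\gamma$ is present with probability $Q(\gamma)/\m(\gamma)$. So Lemma~\ref{lem:plant}, with $k=T>r$, gives
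\begin{equation}\label{U}
\E\sum_z\mu(z)\hat\pi(U(z))\le eM\sum_{\gamma\text{ heavy}}\mu(\gamma_0)Q(\gamma)\sum_iR_i(\gamma)\le eM(T_0+1)^2\theta .
\end{equation}

By Lemma~\ref{lem:tau}(a),(b) and Proposition~\ref{prop:rare}, we may discard the trajectories along which $\tau>T_0$ or a vertex is repeated by time $\tau$. As $\tau_\theta\le\tau$, using also \eqref{hit}, we get
\begin{align*}
\bP_\mu\big((X_0,\dots,X_t)\text{ is heavy}\big)&\ge\bP_\mu(\tau_\theta>t)-\op,\\
\bP_x\big((X_1,\dots,X_t)\text{ is heavy and avoids }x\big)&\ge\bP_x(\tau_\theta^{(1)}\ge t)-\op .
\end{align*}

Testing the distance on $U(z)$ gives $\cD_z(t)\ge P^t(z,U(z))-\hat\pi(U(z))-\|\hat\pi-\pi\|_1$. Averaging over $z$ with weights $\mu(z)$ and using \eqref{U} proves \eqref{pl1}.

For \eqref{pl2}, write $1-\cD_x(t)=\sum_yP^t(x,y)\wedge\pi(y)$. Split the trajectories according to whether $(X_1,\dots,X_t)$ is heavy and avoids $x$ and, if it does, according to $z=X_1$. Since $u\mapsto u\wedge\hat\pi^x(y)$ is subadditive,
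\[
1-\cD_x(t)\le\bP_x(\tau_\theta^{(1)}<t)+\sum_zP(x,z)\wedge\hat\pi^x(U^x(z))+\op .
\]
On $\cE$ the sum is at most $\sum_zP(x,z)f^x(z)$, where $f^x(z):=1\wedge8\bar d\,\hat\pi^x(U^x(z))$. This function does not involve row $x$. By \eqref{U}, $\E\max_x\mu(f^x)\le CT_0^2/\bar d^{\,2}\to0$. Lemma~\ref{lem:unif} completes the proof.
\end{proof}

To obtain \eqref{low1}, take $\theta=d^{-2}$. Lemma~\ref{lem:tau}(d), with $b=0$ and $j=2$, gives $\bQ_\mu(\tau-\tau_\theta>\ell)\le2/\ell$. By Lemma~\ref{lem:tau}(a), Proposition~\ref{prop:rare} and \eqref{taulaw},
\[
\bP_\mu(\tau_\theta>t)\ge\bP_\mu(t+\ell<\tau\le T_0)-\op\ge\bQ_\mu(\tau>t+\ell)-\op ,
\]
and we conclude by \eqref{pl1}.

To obtain \eqref{low2}, take $\theta=\bar d^{\,-3}$ and fix $b\ge1$. The event
\[
\mathcal B:=\{\tau^{(b)}>T_0\}\cup\{b+\tau^{(b)}-\tau_\theta>\ell\Lambda\}
\]
depends on the first $T$ steps. By Lemma~\ref{lem:tau}(a),(d), its $\bQ_\mu$-probability is at most $1/n+(b+\lceil3\Lambda\rceil)/(\ell\Lambda)\to0$. Propositions~\ref{prop:rare} and~\ref{prop:forget} give
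\[
\bP_x(\tau_\theta^{(1)}\ge t)\ge\bP_x(t+\ell\Lambda<\tau^{(b+1)}\le T_0)-\op\ge\bQ_\mu(\tau>t+\ell\Lambda)-\Delta_b-\op .
\]
We conclude by \eqref{pl2}, letting $b\to\infty$ after $n$. \qed

\subsection{Proof of Theorem~\ref{thm:cutoff}: cutoff}

By \eqref{basic}, under $\bQ_\mu$ the covariance of $\log d_{X_0}$ and $\log d_{X_j}$ is at most $2^{-\lfloor j/M\rfloor}H\log\bar d$. For $k=O(\tent)$, the variance of $\log\Pi_k$ is therefore at most $CkH\log\bar d=o(\log^2n)$. Also $\tent\to\infty$. Hence, for each $u>0$,
\begin{equation}\label{WLLN}
\frac{\log\Pi_{\lfloor u\tent\rfloor}}{\log n}\longrightarrow u\qquad\text{in $\bQ_\mu$-probability.}
\end{equation}

Let $k=\lfloor(1+\beta/2)\tent\rfloor$. With $\bQ_\mu$-probability tending to $1$ we have $\Pi_k\ge n^{1+\beta/4}$ and $\mu(X_k)\ge n^{-1-\beta/4}$, so that $\tau\le k$. The first assertion follows from \eqref{up} with $\ell=\lfloor\beta\tent/4\rfloor$.

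Assume \eqref{hub}, and let $t=\lfloor(1-\beta)\tent\rfloor\le T_0$. With $\bQ_\mu$-probability tending to $1$ we have $\Pi_t\le n^{1-\beta/2}$ and, by a union bound, $\mu(X_k)<n^{-1+\beta/4}$ for all $k\le t$. Then $R_k\le n^{-\beta/4}<\bar d^{\,-3}$ for all $k\le t$. Proposition~\ref{prop:rare} and \eqref{pl2} give \eqref{cutlow}.

Conversely, suppose that for some $\eps\in(0,1)$ the quantity in \eqref{hub} stays above $c_0>0$ along a subsequence. Let $N$ count the times $k\in[(1-\eps/2)\tent,(1-\eps/4)\tent]$ at which $\mu(X_k)\ge n^{-1+\eps}$. Under $\bQ_\mu$ its mean $a$ is at least $c_0\eps/5$. By \eqref{basic}, its second moment is at most $a+Ma^2$. Thus
\[
\bQ_\mu(N>0)\ge c_1:=\big(M+5/(c_0\eps)\big)^{-1}.
\]
By \eqref{WLLN}, with probability tending to $1$ we have $\Pi_k\ge n^{1-\eps}$ at all these times. So $\bQ_\mu(\tau\le(1-\eps/4)\tent)\ge c_1-o(1)$. Along the subsequence, \eqref{up} now gives $\max_x\cD_x((1-\eps/8)\tent)\le1-c_1+\op$. \qed

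\subsection{Proof of Theorem~\ref{thm:profile}: cutoff profile}

We first consider $2\le t=O(T_0)$, put $r:=t-2$, and compare Laplace transforms. Call a vertex $y$ \emph{light} if $\mu(y)\le n^{-1/2}$. By \eqref{flat} and Markov's inequality,
\begin{equation}\label{light}
t\cdot\mu(\{y\text{ not light}\})\le2t\kappa/\log n\longrightarrow0 .
\end{equation}

Fix $\lambda>0$. Let $\psi(u):=(1-e^{-\lambda u})/u$, which decreases from $\lambda$ to $0$ on $(0,\infty)$, and let $k(v,y):=Q(v,y)/\mu(y)\le M$. For $u\ge0$ and a measure $\nu$, define
\[
j_{v,y}(u):=p_{vy}\big(1-e^{-\lambda u/(d_v\mu(y))}\big)=u\,k(v,y)\,\psi\Big(\frac u{d_v\mu(y)}\Big),\qquad J_y(\nu):=\sum_vj_{v,y}(\nu(v)).
\]
Then $J_y(0)=0$ and $|J_y(\nu)-J_y(\nu')|\le\lambda M\|\nu-\nu'\|_1$. For $D\ge1$, put
\[
I_{z,y}(D):=\sum_{\gamma}Q(\gamma)\,k(\gamma_r,y)\,\psi\Big(\frac{\m(\gamma)}{D\,d_{\gamma_r}\mu(y)}\Big),
\]
where the sum is over all paths of length $r$ from $z$. The Laplace transform of a Poisson variable gives
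\begin{equation}\label{laplace}
\mathsf E\,e^{-\lambda Z_{x,t}(y)/\mu(y)}=e^{-\Xi_{x,y}},\qquad\Xi_{x,y}:=\sum_zP(x,z)I_{z,y}(D_x).
\end{equation}
Write $\nu_x:=P^{t-1}(x,\cdot)$. The first lemma decouples the last step. The second shows that earlier collisions between paths are negligible.

\begin{lemma}\label{lem:last}
$\displaystyle\max_x\Big|\sum_y\mu(y)e^{-\lambda P^t(x,y)/\mu(y)}-\sum_y\mu(y)e^{-J_y(\nu_x)}\Big|\pconv0$.
\end{lemma}

\begin{proof}
The first sum is $\lambda$-Lipschitz in $P^t(x,\cdot)$ for the $\ell^1$ norm. By \eqref{light}, we may restrict both sums to light vertices. We work on $\cE$.

We first replace $P^t(x,\cdot)=\nu_xP$ by $\nu_xW$. With $g(v):=1\wedge|1-D_v/d_v|$, we have $\|\nu_xP-\nu_xW\|_1\le7\nu_x(g)$. Given the presence of a trail of length $r$, the mean of $g$ at its endpoint is at most $T/d+d^{-1/2}$. So $\E[\mu P^rg]\to0$ by Lemma~\ref{lem:PW}. Let $f^x(z)$ be the $\bP_z$-mean of $g(X_r)\one_{\{X_0,\dots,X_r\ne x\}}$. Lemma~\ref{lem:unif} and \eqref{hit} give $\max_x\nu_x(g)\pconv0$.

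Next, split the light vertices into at most $n^{1/4}+1$ deterministic blocks $B$ with $\mu(B)\le2n^{-1/4}$. Put $\alpha:=T^{-1}\vee n^{-1/8}$, so that $t\alpha\to0$ and $\alpha d\to\infty$. By \eqref{chernoff},
\[
\p\Big(\sum_{y\in B}A_{zy}\ge\alpha d_z\Big)\le(2eMn^{-1/8})^{\alpha d}.
\]
Thus, with high probability, $P(z,B)\le\alpha/c$ for all $z$ and $B$.

Let $\nu_x^B$ be the law at time $t-1$ of the walk from $x$ on the graph with all edges into $B$ deleted. It does not involve the columns in $B$. Let $\nu_x^{B,0}\le\nu_x$ be the law of $X_{t-1}$ under $\bP_x$, restricted to the event $X_1,\dots,X_{t-1}\notin B$. Then $\nu_x^{B,0}\le\nu_x^B\le(1-\alpha/c)^{-t}\nu_x^{B,0}$, so that pointwise
\[
|\nu_x-\nu_x^B|\le(\nu_x-\nu_x^{B,0})+Ct\alpha\,\nu_x .
\]
In particular $\|\nu_x-\nu_x^B\|_1\le Ct\alpha$. Moreover, $\sum_B((\nu_x-\nu_x^{B,0})P)(B)$ is the probability that $X_t$ falls in a block visited at one of the times $1,\dots,t-1$. This is at most $t\alpha/c$. Since $W\le8P$,
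\[
\sum_B\sum_{y\in B}|\nu_xW(y)-\nu_x^BW(y)|\le Ct\alpha .
\]

We are left with the variables $\mu(y)\exp(-\lambda\nu_x^BW(y)/\mu(y))$, $y\in B$. Given the columns outside $B$, they are independent and lie in $[0,\mu(y)]$. By Hoeffding's inequality, their sum is within $(\sum_{y\in B}\mu(y)^2)^{1/2}\log n$ of its conditional mean, except with probability $2e^{-2\log^2n}$. We take a union bound over $x$ and $B$. By Cauchy--Schwarz, the deviations add up over the blocks to at most $Cn^{-1/8}\log n$.

The conditional mean of the term $y$ is $\mu(y)\prod_v(1-u_v)$, where $u_v=j_{v,y}(\nu_x^B(v))\le p_{vy}$ and $\sum_vu_v=J_y(\nu_x^B)\le\lambda M$. The product differs from $e^{-J_y(\nu_x^B)}$ by at most $\sum_vu_v^2\le\lambda M\max_vp_{vy}$, which is negligible by \eqref{flat}. Finally, $|J_y(\nu_x^B)-J_y(\nu_x)|\le Ct\alpha$.
\end{proof}

\begin{lemma}\label{lem:coll}
$\displaystyle\max_x\sum_y\mu(y)\,|J_y(\nu_x)-\Xi_{x,y}|\pconv0$.
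\end{lemma}

\begin{proof}
Both terms lie in $[0,\lambda M]$. So we may restrict $y$ to $Y:=\{y:n\mu(y)\ge d^{-1/4}\}$, whose complement has $\mu$-measure at most $d^{-1/4}$. The function $\varphi(u)=1-e^{-u}$ satisfies $\varphi(u)+\varphi(u')-\varphi(u+u')=\varphi(u)\varphi(u')$. By induction, for $y\in Y$ and $u_1,u_2,\ldots\ge0$,
\begin{equation}\label{defect}
0\le\sum_ij_{v,y}(u_i)-j_{v,y}\Big(\sum_iu_i\Big)\le C\sum_iu_i\Big(1\wedge nd^{-3/4}\sum_{i'<i}u_{i'}\Big).
\end{equation}

\emph{Step 1: typical paths.}
Let $\Gamma$ be the set of self-avoiding paths of length $r$ such that
\begin{equation}\label{goodpath}
\m(\gamma)\sum_{i\le r}R_i(\gamma)\le2d^{1/8}/n .
\end{equation}
The left side is at most $\sum_i\mu(\gamma_i)d^{-(r-i)}$. So \eqref{goodpath} holds if $n\mu(\gamma_i)\le d^{(r-i+1)/8}$ for all $i$. Under $\bQ_\mu$ this fails with probability at most
\[
\sum_{i\ge1}\mu\big(\{y:\log^+(n\mu(y))>\tfrac i8\log d\}\big)\le8\kappa/\log d\longrightarrow0 .
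\]
A light vertex is repeated with probability at most $Mt^2n^{-1/2}$. Together with \eqref{light}, this gives $\bQ_\mu(\Gamma)\to1$.

Let $\rho_z:=P^r(z,\cdot)$. Let $\hat\rho_z(v)$ be the sum of $W(\gamma)$ over the paths $\gamma\in\Gamma$ from $z$ to $v$, and let $\hat\rho:=\sum_z\mu(z)\hat\rho_z$. Lemma~\ref{lem:PW} gives
\begin{equation}\label{rhohat}
\E\sum_z\mu(z)\|\rho_z-\hat\rho_z\|_1\longrightarrow0 .
\end{equation}
By \eqref{goodpath} and Lemma~\ref{lem:plant}, with $k=r$ and $\nu=\delta_z$ or $\nu=\mu$,
\begin{equation}\label{pairs}
\E\sum_{\gamma\in\Gamma:\,\gamma_0=z}W(\gamma)\big(\hat\rho_z(\gamma_r)-W(\gamma)\big)\le\frac{Cd^{1/8}}n,\qquad
\E\sum_v\hat\rho(v)^2\le\frac{Cd^{1/8}}n .
\end{equation}
The second bound, Cauchy--Schwarz and \eqref{rhohat} imply
\begin{equation}\label{chi}
\chi:=\max\big\{\mu P^r(S):|S|\le8n/(c\sqrt d)\big\}\pconv0 .
\end{equation}

\emph{Step 2: paths from the same neighbour of $x$.}
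Put
\[
f(z):=\sum_{y\in Y}\mu(y)\sup_{D\ge1}\big|D\,J_y(\rho_z/D)-I_{z,y}(D)\big|\le\lambda M .
\]
We claim that $\E\mu(f)\to0$. By \eqref{rhohat} we may replace $\rho_z$ with $\hat\rho_z$. Apply \eqref{defect} at each vertex $v$ to the numbers $W(\gamma)/D$, where $\gamma$ ends at $v$. By \eqref{pairs}, we may then replace $DJ_y(\hat\rho_z/D)$ with
\[
\sum_{\gamma\in\Gamma:\,\gamma_0=z}W(\gamma)\,k(\gamma_r,y)\,\psi(h(\gamma)/D),\qquad h(\gamma):=\frac{\m(\gamma)}{d_{\gamma_r}\mu(y)} ,
\]
since the supremum over $D\ge1$ of the error has mean at most $Cd^{-5/8}$. Now $\psi(h/D)=\int_0^\infty\one_{\{h\le Ds\}}|\psi'(s)|\,ds$. So Proposition~\ref{prop:LLN} lets us replace $W(\gamma)$ with $Q(\gamma)$, again uniformly in $D$. Dropping the restriction to $\Gamma$ costs at most $\lambda M(1-\bQ_z(\Gamma))$. This proves the claim.

Let $\rho_z^x\le\rho_z$ be the contribution of the paths that avoid $x$. For $z\ne x$, define $f^x(z)$ like $f(z)$ with $\rho_z^x$ in place of $\rho_z$, and set $f^x(x):=0$. On $\cE$ we have $f^x\le f+CT/d$, by \eqref{hit}. Lemma~\ref{lem:unif} yields
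\begin{equation}\label{same}
\max_x\sum_{y\in Y}\mu(y)\Big|\sum_zA_{xz}J_y(\rho_z^x/D_x)-\Xi_{x,y}\Big|\pconv0 .
\end{equation}

\emph{Step 3: paths from different neighbours of $x$.}
On $\cE$, the measure $\nu_x$ is within $CT/d$ in $\ell^1$ of $\nu_x':=\sum_zA_{xz}\rho_z^x/D_x$. For $1\le z\le n+1$, consider the increasing sets
\[
S_z:=\Big\{v:\sum_{z'<z}A_{xz'}\rho_{z'}^x(v)>cd_x\sqrt d/n\Big\}.
\]
On $\cE$, \eqref{defect} gives, for $y\in Y$,
\begin{equation}\label{cross}
0\le\sum_zA_{xz}J_y(\rho_z^x/D_x)-J_y(\nu_x')\le Cd^{-1/4}+\frac C{D_x}\sum_zA_{xz}\rho_z^x(S_z).
\end{equation}
Condition on the rows other than $x$, and reveal the entries $A_{xz}$ in increasing order of $z$. The set $S_z$ is predictable. On $\cE$ we have $|S_{n+1}|\le8n/(c\sqrt d)$, so the conditional means of the terms $A_{xz}\rho_z^x(S_z)$ add up to at most
\[
Md_x\sum_z\mu(z)\rho_z(S_{n+1})\le Md_x\chi .
\]
Take $\eps,\eps'$ as in \eqref{epsprime}. By \eqref{chernoff},
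\[
\p\Big(\sum_zA_{xz}\rho_z^x(S_z)\ge c\eps d_x,\ \chi\le\eps',\ \cE\Big)\le n^{-2}.
\]
By a union bound and \eqref{chi}, the right side of \eqref{cross} tends to $0$ in probability, uniformly in $x$. With \eqref{same}, this proves the lemma.
\end{proof}

We can now conclude. The function $(1-u)^+$ is a continuous function of $e^{-u}\in[0,1]$. It is therefore a uniform limit on $[0,\infty)$ of linear combinations of the functions $e^{-\lambda u}$, $\lambda=0,1,2,\dots$ Also,
\[
\|P^t(x,\cdot)-\mu\|_{\TV}=\sum_y\mu(y)\big(1-P^t(x,y)/\mu(y)\big)^+ .
\]
So \eqref{laplace} and Lemmas~\ref{lem:last} and~\ref{lem:coll} give
\begin{equation}\label{tomu}
\max_x\big|\,\|P^t(x,\cdot)-\mu\|_{\TV}-\Phi_x(t)\big|\pconv0\qquad\text{whenever }2\le t=O(T_0).
\end{equation}

For any $t\ge2$, the variable $Z_{x,t}(y)$ has mean $PQ^{t-1}(x,y)$, and its variance is at most $d^{-(t-1)}$ times that mean. By \eqref{basic} and Cauchy--Schwarz,
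\begin{equation}\label{late}
\Phi_x(t)\le2^{-\lfloor(t-1)/M\rfloor}+n^{-1/2}\qquad\text{for }t>T_0 .
\end{equation}
We have $\|\pi-\mu\|_{\TV}\le\max_x\|P^t(x,\cdot)-\mu\|_{\TV}$. Applying \eqref{tomu} and \eqref{late} with $t=T_0+b$, and then letting $b\to\infty$, shows that $\|\pi-\mu\|_{\TV}\pconv0$. With \eqref{tomu}, this proves the theorem when $t-T_0$ is bounded above. If $t-T_0\to\infty$, both $\max_x\cD_x(t)$ and $\max_x\Phi_x(t)$ vanish, by \eqref{up} and \eqref{late}. Every subsequence has a further subsequence of one of these two kinds. \qed

\subsection{Proof of the corollaries and of Remark~\ref{rem:zipf}}\label{sec:cor}

All the explicit profiles in Corollaries~\ref{cor:ER} and~\ref{cor:CL} tend to $0$ when $t-T_0\to\infty$. As above, we may therefore assume $t=O(T_0)$. By the same approximation of $(1-u)^+$, it suffices to identify $\Xi_{x,y}$ up to an error whose $\mu$-average over $y$ vanishes uniformly in $x$. Let $X_1$ have law $P(x,\cdot)$ and let the later steps follow $Q$. Then $\Xi_{x,y}$ is the mean of
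\begin{equation}\label{xi}
k(X_{t-1},y)\,\psi(1/\xi),\qquad\xi:=D_x\,\mu(y)\prod_{i=1}^{t-1}d_{X_i}.
\end{equation}
For a constant $\xi$ and $N$ Poisson with mean $\xi$, we have $\mathsf E\,e^{-\lambda N/\xi}=e^{-\psi(1/\xi)}$.

\begin{proof}[Proof of Corollary~\ref{cor:ER}]
Here $\mu$ is uniform, and (A2) and \eqref{flat} hold. We have $\sum_y\mu(y)|k(v,y)-1|\le2/n$, and $\xi=D_xd^{\,t-1}/n$ does not depend on the trajectory.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CL}]
(i) Since $\w\ge n$, the set $\{y:w_y^->\sqrt n\}$ has $\muin$-measure at most $2L_n/\log n$. Outside it, $p_{zy}\le M_1n^{-1/2}\log n$ and there is no truncation. Hence, with $\delta_n:=4L_n/\log n+n^{-1/2}$,
\begin{equation}\label{close}
(1-\delta_n)a_x\le d_x\le a_x,\qquad Q(x,y)\le\frac{\muin(y)}{1-\delta_n},\qquad\mu(y)\le\frac{\muin(y)}{1-\delta_n}.
\end{equation}
As $M_0^2\log n\le a_x\le M_1^2\log n$, (A1) holds and $H\sim\log d\sim\log\log n$. Remark~\ref{rem:models} gives (A2). By \eqref{close} and $M_0>1$, we have $n\mu(y)\le w_y^-$. So $\kappa\le L_n$, and \eqref{flat} holds. By Markov's inequality, the left side of \eqref{hub} is at most $L_n/(\eps H)\to0$.

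For the last assertion, take $w_x^+\equiv M_0$. Let $\muin$ give mass $n^{-1/2}$ to each of $\lfloor\sqrt n\log\log n/\log n\rfloor$ vertices, and be constant elsewhere. Then $L_n=O(\log\log n)$, the assumptions hold, and $\mu\asymp\muin$. Condition \eqref{hub} fails for $\eps=1/4$.

\smallskip
For (ii) and (iii), we have $\delta_n=O(1/\log n)$, so $t\delta_n\to0$. By \eqref{close}, both $\mu$ and each row of $Q$ are within $O(\delta_n)$ of $\muin$ in total variation. Note also that $|u\psi'(u)|\le\lambda$. In \eqref{xi} we may therefore replace $k$ by $1$, and $\xi$ by
\[
\xi':=D_x\,\muin(y)\,a_{X_1}\prod_{i=2}^{t-1}a_{V_i},
\]
where the $V_i$ are i.i.d.\ with law $\muin$. Put $\Sigma:=\sum_{i=2}^{t-1}(\log a_{V_i}-H_0)$. Its summands are uniformly bounded, by \eqref{BP1}.

(ii) On $\cE$,
\[
\log\xi'=H_0t-\log n+\Sigma+\log(n\muin(y))+O(1).
\]
Under $\muin$, the term $\log(n\muin(y))$ is tight: from above because $L_n=O(1)$, and from below because $\muin(\{n\muin\le u\})\le u$. Let $g$ be the Gaussian tail in the statement. Passing to a subsequence, assume that $t/\tent$ converges. If the limit is $1$, then $\Sigma/(\sigma\sqrt{\tent})$ is asymptotically standard normal by Lindeberg's theorem. Otherwise $|H_0t-\log n|\asymp\log n$, which dominates the standard deviation of $\Sigma$. In both cases, for every fixed $u>0$, the probability that $\xi'\le u$ is $g+o(1)$. Since $\psi(1/\xi')$ tends to $0$ as $\xi'\to0$ and to $\lambda$ as $\xi'\to\infty$, we get $\Xi_{x,y}=\lambda(1-g)+o(1)$. This is the Laplace exponent of the constant $1-g$, so $\Phi_x(t)=g+o(1)$.

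(iii) Now $\Sigma\to0$ in probability, by Chebyshev's inequality. For $\eps>0$, the set $\{z:|\log a_z-H_0|>\eps\}$ has vanishing $\mu$-measure. By Lemma~\ref{lem:unif}, its $P(x,\cdot)$-measure vanishes uniformly in $x$. So $\xi'$ may be replaced by $D_xe^{(t-1)H_0}\muin(y)$, which does not depend on the trajectory.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:zipf}]
Here $a_x=a:=M_0^2\log n$ and $\muin(y)=1/(yh_n)$, where $h_n=\sum_{y\le n}1/y$. The truncation affects only the vertices $y\le M_0^2$. So \eqref{close} holds with $\delta_n=O(1/\log n)$. By Remark~\ref{rem:models}, (A2) holds and $\mu\asymp\muin$.

Up to time $O(\sqrt{\tent})$, the stationary mean chain can be coupled with an i.i.d.\ sequence $(V_k)$ of law $\muin$, with failure probability $o(1)$. Then $R_k\asymp a^{k-1}/V_k$. For every constant $C>0$, uniformly over these times,
\[
\muin(\{y\le Ca^{k-1}\})=\frac{(1+o(1))k+O(1)}{\tent}.
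\]
Multiplying the complementary probabilities gives $\bQ_\mu(\tau>u\sqrt{\tent})\to e^{-u^2/2}$. As $\Lambda\to1$, Theorem~\ref{thm:passage} with $\ell=\lfloor\tent^{1/4}\rfloor$ gives the claim.
\end{proof}

\end{document}
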